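\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{{\mathcal B^{0,\frac12}}}
\newcommand{\Bf}{{\mathcal B_4^{-\frac12,\frac12}}}
\newcommand{\LV}{{L^\infty_\vv(L^2_\h)}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bw}{\mathbf w}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spr}{spr}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
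\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Sharp threshold for the anisotropic Navier-Stokes system]
{The sharp stability threshold for the $3$-D anisotropic Navier-Stokes system with small unidirectional derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Paicu and Zhang showed that the 3-D Navier-Stokes system without vertical viscosity has a global solution when $|D_\h|^{-1}\pa_3u_0$ is small in $\B$. Their threshold is a tower of exponentials and depends on the profile of $u_0$. We prove that the condition
$\||D|^{-1}\pa_3u_0\|_\B\exp(C\|u_0\|_\B^2)\leq c$
is enough for the solution to be global and for $|D|^{-1}\pa_3u$ to remain small. We also prove that this threshold is optimal, up to the constants, for the persistence of smallness: some smooth data of norm at most $A$ amplify the unidirectional derivative by a factor $\exp(cA^2)$.
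\end{abstract}

\maketitle

\noindent{\sl Keywords:} Anisotropic Navier-Stokes system, large global solutions, stability threshold

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03, 76E07

\section{Introduction}

We are concerned with large global solutions of the system
\begin{equation*}
(ANS)\qquad\left\{\begin{array}{l}
\pa_tu+u\cdot\na u-\D_\h u=-\na p,\qquad (t,x)\in\R^+\times\R^3,\\
\dive u=0,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{equation*}
for a velocity $u=(u^\h,u^3)$ and a pressure $p$, where $\D_\h=\pa_1^2+\pa_2^2$. It models geophysical flows whose vertical eddy viscosity is negligible. Its Cauchy theory begins with Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and Iftimie \cite{If}.

The system is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. To define the corresponding critical spaces, let $\chi,\varphi$ be the usual dyadic partition of unity \cite{BCD}, supported in $\{|\tau|\leq\frac43\}$ and $\{\frac34\leq|\tau|\leq\frac83\}$ respectively, and put
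$$\D_\ell=\varphi(2^{-\ell}|D_3|),\quad S_\ell=\chi(2^{-\ell}|D_3|),\quad
\D^\h_k=\varphi(2^{-k}|D_\h|),\quad S^\h_k=\chi(2^{-k}|D_\h|).$$
We also write $\La=|D|$ and $\La_\h=|D_\h|$.

\begin{defi}
For distributions $a=\sum_{\ell\in\Z}\D_\ell a$ we set
\begin{align*}
\|a\|_\B&=\sum_\ell2^{\frac\ell2}\|\D_\ell a\|_{L^2},\\
\|a\|_\Bf&=\sum_\ell2^{\frac\ell2}\Bigl(\Bigl(\sum_{k\geq\ell-1}2^{-k}\|\D_k^\h\D_\ell a\|^2_{L^4_\h(L^2_\vv)}\Bigr)^{\frac12}+\|S^\h_{\ell-1}\D_\ell a\|_{L^2}\Bigr),\\
\|a\|_{X_T}&=\sum_\ell2^{\frac\ell2}\bigl(\|\D_\ell a\|_{L^\infty_T(L^2)}+\|\na_\h\D_\ell a\|_{L^2_T(L^2)}\bigr).
\end{align*}
In the space $X_T$, each $\D_\ell a$ is required to be continuous in time with values in $L^2$.
\end{defi}

The space $\B$ is embedded in $\Bf$ and in $\LV$. Paicu \cite{Pa} proved that every solenoidal $u_0\in\B$ generates a unique solution in $X_T$ for some $T>0$, and that small data give global solutions. Chemin and Zhang \cite{CZ} treated small data in $\Bf$. It was then found that only $u_0^\h$ has to be small, in the sense that
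\begin{equation}\label{smallh}
\|u_0^\h\|_\B\exp\bigl(C\|u_0^3\|_\B^m\bigr)\leq c.
\end{equation}
This is due to T.~Zhang \cite{Zh} for $m=8$, to Paicu and Zhang \cite{PZ} for $m=4$, and to Fujii for $m=2$. For the last result see the introduction of \cite{FL}; that paper reaches $m=1$ in other spaces when $u_0^\h$ is analytic in $x_3$. Continuity of the solution map in $\B$ was recently proved by Burq, Liu and Zhang \cite{BLZ}.

The horizontal components may also be large, provided that the data vary slowly in $x_3$. For the classical Navier-Stokes system this was discovered by Chemin and Gallagher \cite{CG}. Chemin, Gallagher and Mullaert \cite{CGM} gave a spectral version, and Liu and Zhang \cite{LZ} gave a scaling invariant condition on $\pa_3u_0$. For $(ANS)$ we mention Gallagher and Yotopoulos \cite{GY} and the following theorem, which is the closest to our work.

\begin{thm}[Liu, Paicu and Zhang \cite{LPZ}]\label{thmLPZ}
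There are positive constants $\e_0,L,M,C$ such that a solenoidal $u_0\in\B$ generates a global solution of $(ANS)$ whenever
\begin{equation}\label{smallLPZ}
\|\La_\h^{-1}\pa_3u_0\|_\B\exp\Bigl(L\bigl(1+\|u_0^3\|_\Bf^4\bigr)\exp\bigl(M\mathfrak A_N^4\bigr)\Bigr)\leq\e_0,
\end{equation}
where
$$\mathfrak A_N=N^{\frac12}\|u_0^\h\|_\B\exp\bigl(C\|u_0^\h\|_\B^2\bigr)+\|u^\h_{0,N}\|_\B\exp\Bigl(N^2\exp\bigl(C\|u_0^\h\|_\B^2\bigr)\Bigr).$$
Here $u^\h_{0,N}$ is the part of $u_0^\h$ with frequencies $|\xi_3|\notin\,]1/N,N[$, and $N$ is so large that this part is small in $\B$.
\end{thm}

Condition \eqref{smallLPZ} involves four nested exponentials. Through $N$ it depends on the profile of $u_0^\h$, and it requires the extra assumption $\La_\h^{-1}\pa_3u_0\in\B$. Our main result has one exponential and involves only norms. It also replaces $\La_\h^{-1}\pa_3$ by the Riesz transform $\La^{-1}\pa_3$, which has a smaller symbol and is bounded on $\B$.

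\begin{thm}\label{thmmain}
There is an absolute constant $C_0$ with the following property. Let $u_0\in\B$ be solenoidal, and let $K$ be either of the numbers
\begin{align*}
K_1&=\bigl(2+\|u_0\|_\B\bigr)\exp\bigl(\|u_0\|^2_\LV\bigr),\\
K_2&=\bigl(2+\|u_0^\h\|_\B\bigr)\exp\Bigl(\bigl(1+\|u_0^\h\|^2_\LV\bigr)\bigl(1+\|u_0^3\|_\Bf^2\bigr)\Bigr).
\end{align*}
If
\begin{equation}\label{small}
K^{C_0}\|\La^{-1}\pa_3u_0\|_\B\leq1,
\end{equation}
then $(ANS)$ has a unique global solution $u\in X_\infty\subset C([0,\infty[\,;\B)$, and
\begin{equation}\label{bound}
\|\La^{-1}\pa_3u\|_{X_\infty}\leq K^{C_0}\|\La^{-1}\pa_3u_0\|_\B,\qquad \|u\|_{X_\infty}\leq K^{C_0}+C_0\|u_0\|_\B.
\end{equation}
\end{thm}

Since $K_1\leq3\exp(C\|u_0\|_\B^2)$, the theorem applies in particular when
\begin{equation}\label{clean}
\|\La^{-1}\pa_3u_0\|_\B\exp\bigl(C\|u_0\|^2_\B\bigr)\leq c,
\end{equation}
with absolute constants $C$ and $c$. Our second result shows that the exponential factor is really attained.

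\begin{thm}\label{thmsharp}
There is $c_0>0$ with the following property. For every sufficiently large $A$ and every $\delta\in\,]0,1]$, there are $T>0$ and a solution $u\in C([0,T];H^\infty(\R^3))$ of $(ANS)$ such that
$$\|u_0\|_\B\leq A,\qquad\|\La_\h^{-1}\pa_3u_0\|_\B\leq\delta,\qquad\|\La^{-1}\pa_3u(T)\|_\B\geq e^{c_0A^2}\delta.$$
\end{thm}

The two theorems together determine the threshold.

\begin{col}\label{col}
Let $\delta_*(A)$ be the supremum of the numbers $\delta$ such that every solenoidal $u_0$ with $\|u_0\|_\B\leq A$ and $\|\La^{-1}\pa_3u_0\|_\B\leq\delta$ generates a global solution with $\sup_{t\geq0}\|\La^{-1}\pa_3u(t)\|_\B\leq1$. Then, for large $A$,
$$e^{-CA^2}\leq\delta_*(A)\leq e^{-cA^2}.$$
The same holds if the hypothesis is placed on $\La_\h^{-1}\pa_3u_0$ instead of $\La^{-1}\pa_3u_0$.
\end{col}

\begin{rmk}
\begin{itemize}
\item[(a)] As $\mathfrak A_N\geq\|u_0^\h\|_\B$, the case $K=K_2$ of Theorem \ref{thmmain} contains Theorem \ref{thmLPZ}.

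\item[(b)] The relation $\xi_3\widehat u_0^3=-\xi_\h\cdot\widehat u_0^\h$ gives
$$\|\La^{-1}\pa_3u_0\|_\B\leq\|u_0^\h\|_\B,\qquad \|\La^{-1}\pa_3u_0^3\|^2_\B\leq\|u_0^3\|_\B\|\La^{-1}\pa_3u_0^\h\|_\B.$$
By the first inequality, \eqref{clean} contains \eqref{smallh} with $m=2$. By the second, after changing the constants one may replace $\La^{-1}\pa_3u_0$ by $\La^{-1}\pa_3u_0^\h$ in \eqref{clean}.

\item[(c)] Let $\dive_\h v^\h=\dive w=0$, and consider
$$u_0^\e(x)=a_\e\,(v^\h+\e w^\h,w^3)(x_\h,\e x_3).$$
For Schwartz profiles, the bound $|\xi_3|/|\xi|\leq(|\xi_3|/|\xi_\h|)^{1/2}$ gives $\|\La^{-1}\pa_3u_0^\e\|_\B=O(a_\e\e^{1/2})$. So \eqref{clean} holds for $a_\e=c_1|\ln\e|^{1/2}$, with $c_1$ and $\e$ small. In the corresponding example of \cite{LPZ}, the amplitude of $v^\h$ is $1$ and that of $w$ is $|\ln\e|^\theta$ with $\theta<\frac14$. When $a_\e=1$, dominated convergence allows arbitrary profiles in $\B$.

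\item[(d)] Theorem \ref{thmsharp} does not produce a singularity. It shows that the growth rate in \eqref{bound}, and the threshold for remaining slowly varying, cannot be improved. Whether global existence alone persists beyond this threshold is left open.
\end{itemize}
\end{rmk}

\noindent{\bf Notations.} We write $(a|b)$ for the $L^2$ inner product, $[A,B]=AB-BA$, and $a\lesssim b$ for $a\leq Cb$ with an absolute constant $C$. We use $(a\otimes b)^{ij}=a^ib^j$, $(\dive G)^j=\sum_{i\leq3}\pa_iG^{ij}$ and $(\dive_\h G)^j=\sum_{i\leq2}\pa_iG^{ij}$. The Leray projector of $\R^3$ is $\PP$, and $\PP_\h a=(a^\h-\na_\h\D_\h^{-1}\dive_\h a^\h,\,a^3)$.

\section{Littlewood-Paley theory}

Fix $0<T<\infty$ and write $X=X_T$. No constant in Sections 2--5 depends on $T$. We abbreviate $L^p([0,T]\times\R^2_\h;L^q(\R_\vv))$ to $L^p(L^q_\vv)$.

\begin{defi}
We set $\|a\|_\cE=\|a\|_{L^\infty_T(L^2)}+\|\na_\h a\|_{L^2_T(L^2)}$. We let $\cN_0$ be the sum space $L^{4/3}_T(\La_\h^{1/2}L^2)+L^2_T(\La_\h L^2)$, and we put
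$$\|a\|_{Y^p}=\sum_\ell2^{\frac\ell2}\|\D_\ell a\|_{L^p(L^2_\vv)},\qquad\|f\|_\cN=\sum_\ell2^{\frac\ell2}\|\D_\ell f\|_{\cN_0}.$$
\end{defi}

Bounded Fourier multipliers act boundedly on $\B$, $X$, $Y^2$ and $\cN$. The inequalities of Bernstein and Minkowski and the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$ give
\begin{equation}\label{emb}
\begin{gathered}
\|a\|_{L^p(L^\infty_\vv)}\lesssim\|a\|_{Y^p},\qquad\|a\|_{L^4(L^2_\vv)}\lesssim\|a\|_\cE,\qquad\|a\|_{Y^4}+\|\na_\h a\|_{Y^2}\lesssim\|a\|_X,\\
\int_0^T|(f|a)|\,dt\lesssim\|f\|_{\cN_0}\|a\|_\cE,\qquad\|g+\dive_\h G\|_\cN\lesssim\|g\|_{Y^{4/3}}+\|G\|_{Y^2}.
\end{gathered}
\end{equation}
If the spectrum of $g$ lies in $\{|\xi_3|\lesssim2^j\}$, then
\begin{equation}\label{ball}
\|g\|_{Y^p}+2^{-j}\|\pa_3g\|_{Y^p}\lesssim2^{\frac j2}\|g\|_{L^p(L^2_\vv)}.
\end{equation}
Applying this to each term of $ab=\sum_j(S_{j+1}a\,\D_jb+\D_ja\,S_jb)$, we get
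\begin{equation}\label{prod}
\|ab\|_{Y^2}\lesssim\|a\|_{Y^4}\|b\|_{Y^4},\qquad\|ab\|_{Y^{4/3}}\lesssim\|a\|_{Y^2}\|b\|_{Y^4}.
\end{equation}
We often use \eqref{emb} and \eqref{prod} without comment.

We also need norms in which $x_3$ is the outermost variable. For a Banach space $Z$, let $B(Z)=\dot B^{1/2}_{2,1}(\R_\vv;Z)\subset C_0(\R;Z)$. Put $\tau_sa=a(\cdot+se_3)$ and $d_sa=\tau_sa-a$. The characterization of Besov norms by differences \cite[Chapter 2]{BCD}, whose proof applies to $Z$-valued functions, reads
\begin{equation}\label{diff}
\|a\|_{B(Z)}\sim\int_0^\infty\|d_sa\|_{L^2(\R;Z)}\,s^{-\frac32}\,ds\qquad\text{for }a\in C_0(\R;Z).
\end{equation}
Let $L^p_{t,\h}=L^p([0,T]\times\R^2)$ and $\cE_2=C([0,T];L^2(\R^2))\cap L^2_T(\dot H^1(\R^2))$, so that $\cE_2\subset L^4_{t,\h}$. By Minkowski's inequality,
\begin{equation}\label{mink}
B(L^2_\h)=\B,\qquad B(L^2_{t,\h})=Y^2,\qquad Y^{4/3}\subset B(L^{4/3}_{t,\h}),\qquad B(\cE_2)\subset X.
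\end{equation}

The next two lemmas are proved in Appendix \ref{app}. Let $\wt\D_\ell=\D_{\ell-1}+\D_\ell+\D_{\ell+1}$.

\begin{lem}\label{lemcom}
For a sequence of functions $\bw=(w_\ell)_{\ell\in\Z}$ put
$$\|\bw\|=\sum_\ell2^{\frac\ell2}\|w_\ell\|_{L^4(L^2_\vv)},\qquad\cC(a,\bw)=\sum_\ell[a,\wt\D_\ell]w_\ell.$$
Then, for $a,b\in Y^4$,
\begin{gather}
\|\cC(a,\bw)\|_{Y^2}\lesssim\|a\|_{Y^4}\|\bw\|,\qquad\|\pa_3\cC(a,\bw)\|_{Y^{4/3}}\lesssim\|\pa_3a\|_{Y^2}\|\bw\|,\label{com1}\\
\begin{aligned}
\sum_\ell2^{\frac\ell2}\|[a,\D_\ell]b\|_{L^2(L^2_\vv)}&\lesssim\|a\|_{Y^4}\|b\|_{Y^4},\\
\sum_\ell2^{\frac\ell2}\|\pa_3[a,\D_\ell]b\|_{L^{4/3}(L^2_\vv)}&\lesssim\|\pa_3a\|_{Y^2}\|b\|_{Y^4}.
\end{aligned}\label{com2}
\end{gather}
\end{lem}

Following \cite{CZ}, we write $a_{\rm hh}=\sum_{k\geq\ell-1}\D_k^\h\D_\ell a$. Estimates of the following kind appear in \cite{CZ,LPZ}.

\begin{lem}\label{lemheat}
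One has $\|e^{t\D_\h}a_{\rm hh}\|_{Y^4}+\|e^{t\D_\h}a_{\rm hh}\|_{L^2_T(L^\infty)}\lesssim\|a\|_\Bf$.
\end{lem}

Our last lemma turns a slowly varying family of 2-D solutions into an approximate 3-D solution.

\begin{lem}\label{lemlift}
Let $y\in X$ and $G\in Y^2$ satisfy $\dive_\h y^\h=0$ and $\pa_ty-\D_\h y+\PP_\h\dive_\h G=0$. Then
\begin{gather*}
\|\PP y-y\|_X+\|\pa_3y\|_{Y^2}+\|\pa_3\PP y\|_{Y^2}\lesssim\|\La_\h^{-1}\pa_3y\|_X,\\
\|(\pa_t-\D_\h)\PP y+\PP\dive_\h G\|_\cN\lesssim\|\pa_3G\|_{Y^{4/3}}.
\end{gather*}
\end{lem}

\begin{proof}
The first line follows from $\PP y-y=-\na\D^{-1}\pa_3y^3$ and \eqref{emb}. For the second, let $\pi=\sum_{i,j\leq2}\D_\h^{-1}\pa_i\pa_jG^{ij}$. The expression to be estimated equals $\PP(\na_\h\pi,0)=-\PP(\pa_3\pi\,e_3)$, which is a bounded multiplier applied to $\pa_3G$.
\end{proof}

\section{Sketch of the proof}

In this section we reduce Theorem \ref{thmmain} to two propositions. Until the end of Section \ref{secv} we put $\delta=\|\La^{-1}\pa_3u_0\|_\B\leq1$, and we write
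$$a\preceq b\qquad\text{if }a\leq K^Cb\text{ for an absolute constant }C.$$
Since $K\geq2$, this notation absorbs absolute constants.

As in \cite{CG,LPZ}, we compare $u$ with a two-dimensional flow depending on the parameter $x_3$. Let $U=(U^\h,U^3)$ solve
\begin{equation}\label{eqU}
\pa_tU-\D_\h U+\PP_\h\dive_\h(U^\h\otimes U)=0,\qquad U|_{t=0}=U_0:=\PP_\h u_{0,{\rm hh}}.
\end{equation}
For each $x_3$, the field $U^\h$ is the Leray solution of the 2-D Navier-Stokes system, and $U^3$ is a passive scalar.

The symbol of $a\mapsto a_{\rm hh}$ is supported in $\{|\xi_3|\lesssim|\xi_\h|\}$, and that of $a\mapsto a-a_{\rm hh}$ in $\{|\xi_\h|\lesssim|\xi_3|\}$. Moreover $U_0-u_{0,{\rm hh}}=(\na_\h\D_\h^{-1}\pa_3u^3_{0,{\rm hh}},0)$. Hence
\begin{equation}\label{data}
\|u_0-U_0\|_\B+\|\La_\h^{-1}\pa_3U_0\|_\B\lesssim\delta.
\end{equation}
To treat both values of $K$ at once, we set $F=0$ if $K=K_1$, and $F=e^{t\D_\h}U_0^3$ if $K=K_2$. We put $\wt U=U-Fe_3$ and $A_0=\|U_0^\h\|_\LV$. In both cases, \eqref{data} and Lemma \ref{lemheat} give
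\begin{equation}\label{dataK}
\begin{gathered}
\|\wt U(0)\|_\B+\|F\|_{Y^4}\preceq1,\qquad\|\pa_3F\|_{Y^2}\lesssim\delta,\qquad\|F\|_X\lesssim\|u_0\|_\B,\\
A_0^2+\|\wt U(0)\|_\LV^2+(1+A_0^2)\|F\|^2_{L^2_T(L^\infty)}\lesssim\log K.
\end{gathered}
\end{equation}
The linearization of \eqref{eqU}, acting on fields with $\dive_\h y^\h=0$, is
$$\cA y=\pa_ty-\D_\h y+\PP_\h\dive_\h(U^\h\otimes y+y^\h\otimes U).$$

\begin{prop}\label{propU}
One has
\begin{equation}\label{estU}
\|\wt U\|_X+\|U\|_{Y^4}\preceq1,\qquad\|\La_\h^{-1}\pa_3U\|_X\preceq\delta.
\end{equation}
If $G\in Y^2$ and $\pa_3G\in Y^{4/3}$, then the solution of $\cA y=\PP_\h\dive_\h G$, $y(0)=0$, satisfies
\begin{equation}\label{esty}
\|y\|_X\preceq\|G\|_{Y^2},\qquad\|\La_\h^{-1}\pa_3y\|_X\preceq\|\pa_3G\|_{Y^{4/3}}+\delta\|G\|_{Y^2}.
\end{equation}
\end{prop}

Our approximate solution is $V=\PP U$. For a solenoidal field $u\in X$ we define
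$$v=u-V,\qquad\cL w=\pa_tw-\D_\h w+\PP\dive(u\otimes w+w\otimes V).$$

\begin{prop}\label{propv}
There is an absolute constant $C_1$ such that, if $\delta$ and $\|v\|_X$ are at most $\eta:=K^{-C_1}$, then every solenoidal $w\in X$ with $\cL w\in\cN$ satisfies
$$\|w\|_X\preceq\|w(0)\|_\B+\|\cL w\|_\cN.$$
\end{prop}

Our bound for $\|V\|_{Y^4}$ is already exponential in the data. Therefore a Gronwall argument with a weight depending on time alone, as in \cite{PZ,LPZ}, would cost a second exponential. We avoid this in two steps. First, we prove an $L^2$ estimate for $\cL$ with a weight that depends on $(t,x_3)$ and is built from the energy of $U$ on each horizontal plane. Second, we pass from $L^2$ to $\B$ by means of a parametrix. The commutators which arise are large, but they vary slowly in $x_3$, and so they can be removed by solving a 2-D problem.

The two propositions are proved in Sections \ref{secU} and \ref{secv}.

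\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $u$ be the maximal solution given by \cite{Pa}, let $T^*$ be its lifespan, and let $T<T^*$. By \eqref{data}, the field $v(0)=\PP(u_0-U_0)$ satisfies $\|v(0)\|_\B\lesssim\delta$. Furthermore
\begin{align*}
-\cL v={}&\bigl((\pa_t-\D_\h)V+\PP\dive_\h(U^\h\otimes U)\bigr)\\
&+\PP\dive_\h(V^\h\otimes V-U^\h\otimes U)+\PP\pa_3(V^3V).
\end{align*}
Lemma \ref{lemlift} and \eqref{estU} give
\begin{equation}\label{estV}
\|U\|_{Y^4}+\|V\|_{Y^4}\preceq1,\qquad\|V-U\|_X+\|\pa_3U\|_{Y^2}+\|\pa_3V\|_{Y^2}\preceq\delta.
\end{equation}
Using Lemma \ref{lemlift} for the first term of $\cL v$, and \eqref{prod} for all three, we get $\|\cL v\|_\cN\preceq\delta$. By Proposition \ref{propv}, there is an absolute $C_2$ such that, when $\delta\leq\eta$,
$$\|v\|_{X_T}\leq\eta\quad\Longrightarrow\quad\|v\|_{X_T}\leq K^{C_2}\delta.$$
The function $T\mapsto\|v\|_{X_T}$ is continuous and tends to $\|v(0)\|_\B$ as $T\to0$. If $C_0$ is large, \eqref{small} makes both $\|v(0)\|_\B$ and $K^{C_2}\delta$ smaller than $\eta/2$. Hence $\|v\|_{X_T}\leq K^{C_2}\delta$ for all $T<T^*$. Together with \eqref{estU} and \eqref{dataK}, this proves \eqref{bound} on $[0,T^*[$.

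Suppose that $T^*<\infty$. Each $\D_\ell u$ solves the horizontal heat equation with a source in $L^2(0,T^*;\La_\h L^2+L^2)$, so it is continuous in $L^2$ up to $T^*$. The series defining $\|u\|_{X_{T^*}}$ converges, so $u(t)$ has a limit in $\B$ as $t\to T^*$. The local theory then extends $u$ beyond $T^*$, which is a contradiction. Uniqueness is part of the local theory.
\end{proof}

\section{Estimates of the 2-D solution $U$}\label{secU}

We start on a single horizontal plane. For divergence free plane fields $a,b\in\cE_2$, consider the system
\begin{equation}\label{eq2D}
\pa_ty-\D_\h y+\PP_\h\dive_\h\bigl(a\otimes y+y^\h\otimes(b,0)\bigr)=\PP_\h\dive_\h G,\qquad y(0)=y_0,
\end{equation}
with $\dive_\h y^\h=0$. The equations for $y^\h$ and $y^3$ are decoupled.

\begin{lem}\label{lem2D}
There is an absolute $C$ such that the following holds with $\Gamma=C\exp\bigl(C\|\na_\h(a,b)\|^2_{L^2_{t,\h}}\bigr)$.
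\begin{itemize}
\item[(i)] If $y_0\in L^2_\h$ and $G\in L^2_{t,\h}$, then \eqref{eq2D} has a unique solution in $\cE_2$, and
$$\|y\|_{\cE_2}\leq\Gamma\bigl(\|y_0\|_{L^2_\h}+\|G\|_{L^2_{t,\h}}\bigr).$$
\item[(ii)] If $\La_\h^{-1}y_0\in L^2_\h$ and $G\in L^{4/3}_{t,\h}$, then any solution $y\in L^2_{t,\h}$ satisfies
$$\|\La_\h^{-1}y\|_{\cE_2}\leq\Gamma\bigl(\|\La_\h^{-1}y_0\|_{L^2_\h}+\|G\|_{L^{4/3}_{t,\h}}\bigr).$$
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the classical energy estimate. The term containing $a$ vanishes, and the term containing $b$ is at most $C\|\na_\h b\|_{L^2}\|y\|_{L^2}\|\na_\h y\|_{L^2}$.

In (ii), all the products in \eqref{eq2D} belong to $L^{4/3}_{t,\h}\subset L^{4/3}_T(\dot H^{-1/2})$. By the theory of the heat equation, $\La_\h^{-1}y\in\cE_2$ and the energy identity holds. With $\na_\h z=\na_\h(-\D_\h)^{-1}y$ and $b^3=0$, it reads
$$\frac12\frac d{dt}\|\na_\h z\|^2_{L^2}+\|y\|^2_{L^2}=\sum_{i\leq2,\,j\leq3}\int(a^iy^j+y^ib^j-G^{ij})\pa_iz^j\,dx_\h.$$
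For a divergence free field $c\in H^1(\R^2)$ and each $j$, integration by parts gives
\begin{equation}\label{ibp}
\Bigl|\int y^j\,c\cdot\na_\h z^j\Bigr|=\Bigl|\sum_{i,k\leq2}\int\pa_kc^i\,\pa_kz^j\,\pa_iz^j\Bigr|\lesssim\|\na_\h c\|_{L^2}\|\na_\h z\|_{L^2}\|y\|_{L^2}.
\end{equation}
This bounds the term containing $a$. Next let $\varpi=\pa_1z^2-\pa_2z^1$, so that $y^\h=(\pa_2\varpi,-\pa_1\varpi)$. Then
$$\sum_{i,j\leq2}y^ib^j\pa_iz^j=\sum_{i\leq2}y^i\,b\cdot\na_\h z^i+\frac12\,b\cdot\na_\h\varpi^2.$$
The last term has integral zero, and the others are bounded by \eqref{ibp}. The inequalities of Young and Gronwall now yield
$$\|\na_\h z\|^2_{\cE_2}\leq\Gamma\bigl(\|\La_\h^{-1}y_0\|_{L^2}^2+\|G\|_{L^{4/3}_{t,\h}}\|\na_\h z\|_{\cE_2}\bigr),$$
which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propU}]
The energy equality gives
$$\|U^\h(\cdot,x_3)\|_{\cE_2}\lesssim\|U_0^\h(\cdot,x_3)\|_{L^2_\h}\leq A_0.$$
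Thus $\Gamma\preceq1$ whenever $a$ and $b$ are horizontal sections of $U^\h$. The difference $(d_sU^\h,0)$ solves \eqref{eq2D} with $a=\tau_sU^\h$, $b=U^\h$ and $G=0$. By Lemma \ref{lem2D}(i) and \eqref{diff},
\begin{equation}\label{UB}
\|U^\h\|_{B(\cE_2)}\preceq\|U_0^\h\|_\B\preceq1.
\end{equation}

Now let $y$ solve \eqref{eq2D} on each plane, with $a=b=U^\h$. We claim that, in the situations (i) and (ii) respectively,
\begin{equation}\label{linB}
\|y\|_X\preceq\|y_0\|_\B+\|G\|_{Y^2},\qquad\|\La_\h^{-1}y\|_X\preceq\|\La_\h^{-1}y_0\|_\B+\|G\|_{Y^{4/3}}.
\end{equation}
By Lemma \ref{lem2D} and \eqref{mink}, the right-hand sides control $\|y(\cdot,x_3)\|_{\cE_2}$ and $\|\La_\h^{-1}y(\cdot,x_3)\|_{\cE_2}$ respectively, uniformly in $x_3$. These norms also tend to zero as $|x_3|\to\infty$. The difference $d_sy$ solves the same system with $G$ replaced by
$$d_sG-d_sU^\h\otimes\tau_sy-\tau_sy^\h\otimes(d_sU^\h,0).$$
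The last two terms are bounded in $L^2_{t,\h}$ by $C\|d_sU^\h\|_{\cE_2}\sup_{x_3}\|y\|_{\cE_2}$. They are bounded in $L^{4/3}_{t,\h}$ by $C\|d_sU^\h\|_{\cE_2}\sup_{x_3}\|\La_\h^{-1}y\|_{\cE_2}$. A second application of the lemma, followed by \eqref{diff}, \eqref{UB} and \eqref{mink}, proves \eqref{linB}.

The function $\wt U^3$ solves the third equation of \eqref{eq2D} with source $-\dive_\h(U^\h F)$, and $\|U^\h F\|_{Y^2}\preceq1$. Hence \eqref{linB} gives the first bound of \eqref{estU}.

It follows that \eqref{linB} also holds for the equation $\cA y=\PP_\h\dive_\h G$. Indeed, we first estimate $y^\h$. In the equation for $y^3$ we then regard $\dive_\h(y^\h U^3)$ as a source, and we use
$$\|y^\h U^3\|_{Y^2}\preceq\|y^\h\|_X,\qquad\|y^\h U^3\|_{Y^{4/3}}\preceq\|\La_\h^{-1}y^\h\|_X.$$
In particular the first bound of \eqref{esty} holds.

Finally, we differentiate the equations for $U$ and $y$ in $x_3$:
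$$\cA\pa_3U=0,\qquad\cA\pa_3y=\PP_\h\dive_\h\bigl(\pa_3G-\pa_3U^\h\otimes y-y^\h\otimes\pa_3U\bigr).$$
To justify this, apply Lemma \ref{lem2D}(ii) successively to $d_sU^\h$, $d_sU^3$, $d_sy^\h$ and $d_sy^3$. At each stage the initial datum is $O(s)$ in $\La_\h L^2_\h$ and the source matrix is $O(s)$ in $L^{4/3}_{t,\h}$, uniformly in $x_3$. So $U$ and $y$ are Lipschitz functions of $x_3$ with values in $L^2_{t,\h}$. For almost every $x_3$, their derivatives exist in $L^2_{t,\h}$ and solve the equations above. The second estimate of \eqref{linB}, together with \eqref{data} and \eqref{prod}, gives the remaining bounds in \eqref{estU} and \eqref{esty}.
\end{proof}

\section{The estimate of the remainder $v$}\label{secv}

Here we prove Proposition \ref{propv}. We assume that $\delta$ and $\|v\|_X$ are at most $\eta=K^{-C_1}$. The exponents hidden in $\preceq$ will not depend on $C_1$. Since $\pa_3v^3=-\dive_\h v^\h$, we deduce from \eqref{estV} that
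\begin{equation}\label{coef}
\|(u,V,U)\|_{Y^4}\preceq1,\qquad\|(u-U,V-U)\|_X+\|\pa_3(u^3,V,U)\|_{Y^2}\preceq\eta.
\end{equation}

\begin{lem}\label{lemL2}
Let $C_1$ be large enough, and let $w_0\in L^2$ and $f\in\cN_0$ be solenoidal. Then the problem $\cL w=f$, $w(0)=w_0$, has a solenoidal solution with
\begin{equation}\label{L2}
\|w\|_\cE\preceq\|w_0\|_{L^2}+\|f\|_{\cN_0}.
\end{equation}
Moreover, \eqref{L2} holds for every solenoidal solution $w\in\cE$ with $\pa_3w\in L^2_T(L^2)$.
\end{lem}

\begin{proof}
We prove \eqref{L2}, uniformly in $\nu\in[0,1]$, for solenoidal solutions of $\cL w-\nu\pa_3^2w=f$ with $w\in\cE$ and $\pa_3w\in L^2_T(L^2)$. This is enough. Indeed,
\begin{equation}\label{uw}
\|u\otimes w+w\otimes V\|_{L^2_T(L^2)}\lesssim\|(u,V)\|_{L^4(L^\infty_\vv)}\|w\|_\cE,
\end{equation}
so for $\nu>0$ such a solution is obtained by contraction on finitely many time intervals. A weak limit as $\nu\to0$ then solves $\cL w=f$.

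We use a bounded weight, in the spirit of Alinhac's ghost weight \cite{Al}. On each horizontal plane,
$$\pa_t\|\wt U\|^2_{L^2_\h}+2\|\na_\h\wt U\|^2_{L^2_\h}=2\int FU^\h\cdot\na_\h\wt U^3\,dx_\h\leq\|\na_\h\wt U\|^2_{L^2_\h}+A_0^2\|F(t)\|^2_{L^\infty}.$$
Hence the nonnegative function
$$\Phi(t,x_3)=\|\wt U(t,\cdot,x_3)\|^2_{L^2_\h}+(1+A_0^2)\int_t^T\|F(t')\|^2_{L^\infty}\,dt'$$
satisfies
$$-\pa_t\Phi\geq g^2:=\|\na_\h\wt U\|^2_{L^2_\h}+\|F\|_{L^\infty}^2.$$
In particular $\Phi\leq\Phi|_{t=0}\lesssim\log K$ by \eqref{dataK}. Also $|\pa_3\Phi|\leq2\|\wt U\|_{L^2_\h}\|\pa_3\wt U\|_{L^2_\h}$. Put $\phi=e^{\lambda\Phi}$, where $\lambda$ is an absolute constant chosen below. Then
\begin{equation}\label{weight}
1\leq\phi\preceq1,\qquad-\pa_t\phi\geq\lambda g^2\phi,\qquad\|\pa_3\phi\|_{L^2_T(L^\infty)}\preceq\eta.
\end{equation}
Since moreover $\pa_t\phi\in L^1_T(L^\infty)$, we may test the equation with $\phi w$. Using $\PP(\phi w)=\phi w-\na\D^{-1}(w^3\pa_3\phi)$, we find
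$$\frac12\frac d{dt}\int\phi|w|^2+\frac\lambda2\int g^2\phi|w|^2+\int\phi|\na_\h w|^2\leq(f|\phi w)+{\rm I}_1+\dots+{\rm I}_5,$$
where
\begin{align*}
{\rm I}_1&=-(w^\h\cdot\na_\h U\,|\,\phi w),&
{\rm I}_2&=-\bigl(w^\h\cdot\na_\h(V-U)+w^3\pa_3V\,\big|\,\phi w\bigr),\\
{\rm I}_3&=\frac12\int u^3\pa_3\phi\,|w|^2,&
{\rm I}_4&=-\bigl(u\otimes w+w\otimes V\,\big|\,\na^2\D^{-1}(w^3\pa_3\phi)\bigr),\\
{\rm I}_5&=-\nu\bigl(\pa_3w\,\big|\,\pa_3(\phi w)\bigr).
\end{align*}

\noindent$\bullet$ \underline{The estimate of ${\rm I}_1$.}
Write $U=\wt U+Fe_3$. We use the 2-D Ladyzhenskaya inequality for the part containing $\wt U$, and a horizontal integration by parts for the part containing $F$. This gives
$$|{\rm I}_1|\leq C\int_\R\phi\,g\,\|w\|_{L^2_\h}\|\na_\h w\|_{L^2_\h}\,dx_3\leq\frac12\int\phi|\na_\h w|^2+\frac{C^2}2\int g^2\phi|w|^2.$$
We take $\lambda=C^2$, so that ${\rm I}_1$ is absorbed by the left-hand side.

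\noindent$\bullet$ \underline{The estimates of ${\rm I}_2$ to ${\rm I}_5$.}
By \eqref{coef}, \eqref{uw} and \eqref{weight},
\begin{align*}
\int_0^T|{\rm I}_2|\,dt&\preceq\|(\na_\h(V-U),\pa_3V)\|_{L^2(L^\infty_\vv)}\|w\|^2_{L^4(L^2_\vv)}\preceq\eta\|w\|_\cE^2,\\
\int_0^T(|{\rm I}_3|+|{\rm I}_4|)\,dt&\preceq\|w\|_\cE\|\pa_3\phi\|_{L^2_T(L^\infty)}\|w\|_{L^\infty_T(L^2)}\preceq\eta\|w\|_\cE^2.
\end{align*}
Also ${\rm I}_5\leq\|\pa_3\phi\|^2_{L^\infty}\|w\|^2_{L^2}$ by Young's inequality. Altogether,
$$\|w\|_\cE^2\preceq\|w_0\|^2_{L^2}+\|f\|_{\cN_0}\|w\|_\cE+\eta\|w\|_\cE^2.$$
This proves \eqref{L2} when $C_1$ is large.
\end{proof}

\begin{lem}\label{lempar}
Let $w_0\in\B$ and $f\in\cN$ be solenoidal, and put $n=\|w_0\|_\B+\|f\|_\cN$. There is a solenoidal $W\in X$ such that
$$W(0)=w_0,\qquad\|W\|_X\preceq n,\qquad\|\cL W-f\|_\cN\preceq\eta n.$$
\end{lem}

\begin{proof}
For each $\ell\in\Z$, let $\bw_\ell$ be a solution of $\cL\bw_\ell=\D_\ell f$, $\bw_\ell(0)=\D_\ell w_0$, given by Lemma \ref{lemL2}. Then $\sum_\ell2^{\ell/2}\|\bw_\ell\|_\cE\preceq n$. Put
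$$W_1=\sum_\ell\wt\D_\ell\bw_\ell.$$
Each term solves a horizontal heat equation with a source in $\cN_0+L^2_T(L^2)$, so it is continuous in $L^2$. Thus $\|W_1\|_X\preceq n$. Since $\wt\D_\ell\D_\ell=\D_\ell$, we have $W_1(0)=w_0$ and
$$\cL W_1-f=\PP\sum_{i\leq3}\pa_i\bigl(\cC(u^i,\bw)+\cC(V,\bw^i)\bigr).$$
Define $G^{ij}=\cC(V^i,\bw^j)+\cC(V^j,\bw^i)$ for $i\leq2$ and $j\leq3$. Then
$$\cL W_1-f-\PP\dive_\h G=\PP\sum_{i\leq2}\pa_i\cC(v^i,\bw)+\PP\pa_3\bigl(\cC(u^3,\bw)+\cC(V,\bw^3)\bigr).$$
From \eqref{com1} and \eqref{coef} we obtain
\begin{equation}\label{W1}
\|\cL W_1-f-\PP\dive_\h G\|_\cN\preceq\eta n,\qquad\|G\|_{Y^2}\preceq n,\qquad\|\pa_3G\|_{Y^{4/3}}\preceq\eta n.
\end{equation}

The matrix $G$ is not small, but its vertical derivative is. Let $y$ solve $\cA y=-\PP_\h\dive_\h G$ with $y(0)=0$, and put $W_2=\PP y$. By \eqref{esty} and Lemma \ref{lemlift},
$$\|(y,W_2)\|_X\preceq n,\qquad\|W_2-y\|_X+\|\pa_3(y,W_2)\|_{Y^2}\preceq\eta n.$$
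Hence $G'=U^\h\otimes y+y^\h\otimes U+G$ satisfies $\|\pa_3G'\|_{Y^{4/3}}\preceq\eta n$. We write
\begin{align*}
\cL W_2+\PP\dive_\h G={}&\bigl((\pa_t-\D_\h)W_2+\PP\dive_\h G'\bigr)+\PP\pa_3\bigl(u^3W_2+W_2^3V\bigr)\\
&+\PP\dive_\h\bigl(u^\h\otimes W_2-U^\h\otimes y+W_2^\h\otimes V-y^\h\otimes U\bigr).
\end{align*}
Each of the three terms is $\preceq\eta n$ in $\cN$. For the first this is Lemma \ref{lemlift}, and for the other two it follows from \eqref{prod} and \eqref{coef}. In view of \eqref{W1}, the field $W=W_1+W_2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propv}]
Let $f=\cL w$ and $n=\|w(0)\|_\B+\|f\|_\cN$. Choose $C_1$ so large that the error in Lemma \ref{lempar} is at most $n/2$. We apply that lemma to $(w(0),f)$, then to $(0,f-\cL W)$, and so on. Summing the resulting series, we get a solenoidal $\overline w\in X$ with
$$\cL\overline w=f,\qquad\overline w(0)=w(0),\qquad\|\overline w\|_X\preceq n.$$

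It remains to show that $b=w-\overline w$ vanishes. We have $b(0)=0$, $\pa_3\D_\ell b\in L^2_T(L^2)$, and
$$\cL\D_\ell b=\PP\sum_{i\leq3}\pa_i\bigl([u^i,\D_\ell]b+[V,\D_\ell]b^i\bigr).$$
Suppose that $b=0$ on $[0,t_1]$, and let $I=[t_1,t_2]\subset[0,T]$. The last assertion of Lemma \ref{lemL2}, applied on $[0,t_2]$, and \eqref{com2} give
$$\|b\|_{X_{t_2}}\preceq\bigl(\|{\bf1}_I(u,V)\|_{Y^4}+\|{\bf1}_I\pa_3(u^3,V)\|_{Y^2}\bigr)\|b\|_{X_{t_2}}.$$
The factor in parentheses tends to zero with $|I|$, uniformly in $t_1$. Hence $b=0$ on $[0,T]$ after finitely many steps.
\end{proof}

\section{The optimality of the smallness condition}\label{secsharp}

We now prove Theorem \ref{thmsharp}. We construct a circular vortex which is discretely self-similar and which amplifies a perturbation by a fixed factor at each scale. Keeping $n$ scales costs an energy $O(n)$ and produces a growth $e^{cn}$.

The use of instability in self-similar variables goes back to Jia and \v Sver\'ak \cite{JS}; see also \cite{ABC}. The mechanism here is Rayleigh's centrifugal instability. We detect it by complexifying the vortex and using subharmonicity, an idea that Herman \cite{He} used for Lyapunov exponents.

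\subsection{An unstable vortex}
In this subsection and the next, $x\in\R^2$. Let $P=1/8$. For a smooth $P$-periodic function $\gamma$, put
$$U_\gamma(t)=e^{t\D}\Bigl(\gamma(\log|x|^2)\frac{x^\perp}{|x|^2}\Bigr),\qquad\Theta(t,x)=\frac1te^{-|x|^2/4t}.$$
Standard heat kernel bounds give
\begin{equation}\label{decay}
|\na^jU_\gamma(t,x)|\leq C_{j,\gamma}(|x|+\sqrt t)^{-1-j},
\end{equation}
and $\Theta$ obeys the same bounds for $t\geq1$. With $\tau=\log t$ and $r=|x|/\sqrt t$, write
$$U_\gamma=t^{-1}\Omega_\gamma(\tau,r)\,x^\perp,\qquad\operatorname{curl}U_\gamma=t^{-1}\omega_\gamma(\tau,r).$$
The functions $\Omega_\gamma$ and $\omega_\gamma$ are bounded and $P$-periodic in $\tau$. Integrating $\pa_tU_\gamma=\D U_\gamma$ from $t=0$ and using \eqref{decay}, we get
\begin{equation}\label{far}
\Omega_\gamma=\frac{\gamma(\tau+\log r^2)}{r^2}+O(r^{-4}),\qquad\omega_\gamma=\frac{2\gamma'(\tau+\log r^2)}{r^2}+O(r^{-4}).
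\end{equation}
The case $\gamma=1$ is the Oseen vortex, with $\Omega_1=(1-e^{-r^2/4})/r^2$ and $\omega_1=\frac12e^{-r^2/4}$.

For $\zeta\in\C$, consider the pressureless system
\begin{equation}\label{eqP}
\pa_tf-\D f+U_\gamma\cdot\na f+f\cdot\na U_\gamma+\zeta\Theta f=0,\qquad t\geq1.
\end{equation}
It is invariant under parabolic scaling by the factor $e^{P/2}$. Its monodromy operator on $L^2(\R^2;\C^2)$ is
$$\cM:f(1)\longmapsto e^{P/2}f(e^P,e^{P/2}\,\cdot).$$

\begin{prop}\label{propinst}
There are a real-valued $\gamma$ and a number $\kappa\in\R$ such that, for $\zeta=i\kappa$, the operator $\cM$ has an eigenvalue of modulus greater than $1$.
\end{prop}

\begin{proof}
Let $\beta(\tau)=\sin(16\pi\tau)/(16\pi)$. Let $D$ be a large number with $\log D^2\in P\Z$. For $z\in\C$ put
$$R=e^{D^2/8},\qquad\gamma=R-\frac{zD^4}{4R}\beta,\qquad s=\frac{r^2-D^2}4.$$
We look for solutions of the form
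$$f=t^{-\frac12}e^{-r^2/8}\Bigl(h_1(\tau,r)\,e_r+\frac{D^2}{2R}\,h_2(\tau,r)\,e_\theta\Bigr).$$
For $f=ae_r+be_\theta$ with $a,b$ radial, one has
$$U_\gamma\cdot\na f+f\cdot\na U_\gamma=t^{-1}(-2\Omega_\gamma b\,e_r+\omega_\gamma a\,e_\theta).$$
Thus \eqref{eqP} becomes the following system in $L^2(\R^+,rdr)^2$:
\begin{equation}\label{eqh}
\pa_\tau h+H_\zeta h=\begin{pmatrix}0&p\\q&0\end{pmatrix}h,\qquad H_\zeta=-\pa_r^2-\frac1r\pa_r+\frac1{r^2}+\frac{r^2}{16}+\zeta e^{-r^2/4},
\end{equation}
where $H_\zeta$ is defined by its quadratic form and
$$p=D^2\Omega_1-\frac{zD^6}{4R^2}\Omega_\beta,\qquad q=-D^{-2}e^{-s}+\frac{zD^2}2\omega_\beta.$$
Let $M(z,\zeta)$ be the propagator of \eqref{eqh} from $\tau=0$ to $\tau=P$. The operator $H_0$ is self-adjoint with compact resolvent, and the remaining terms are bounded. So $M$ is compact, and entire in $(z,\zeta)$. Vesentini's theorem \cite{Ve} states that the logarithm of the spectral radius of a holomorphic family of bounded operators is subharmonic. Therefore
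$$\sigma(z,\zeta)=\log\spr M(z,\zeta)$$
is subharmonic in each variable. Eigenvalues of $M$ are eigenvalues of $\cM$. It thus suffices to find a real $z$ and a purely imaginary $\zeta$ with $\sigma(z,\zeta)>0$.

\smallskip
\noindent$\bullet$ \underline{Step 1. The limit $D\to\infty$ for $\zeta=R^2$.}
For this value of $\zeta$,
$$\frac{r^2}{16}+\zeta e^{-r^2/4}=\frac{D^2}{16}+Q,\qquad Q=\frac s4+e^{-s}\geq c\,(1+|s|+e^{-s}).$$
Let $E_D<E_D'$ be the first two eigenvalues of the scalar operator $H=H_{R^2}$. We claim that
\begin{equation}\label{airy}
E_D=\frac{D^2}{16}+O(D^{2/3}),\qquad E'_D-E_D\to\infty.
\end{equation}
Indeed, conjugate by $\sqrt r$ and put $r=D+D^{-1/3}y$. Then $D^{-2/3}(H-D^2/16)$ becomes the Dirichlet operator $-\pa_y^2+Q_D$ on $]-D^{4/3},\infty[$, where
$$Q_D=D^{-2/3}\Bigl(Q+\frac3{4r^2}\Bigr)\geq c|y|.$$
As $D\to\infty$, the potential $Q_D$ tends to $y/8$ locally uniformly on $[0,\infty[$. It tends to $+\infty$ uniformly on $\{y\leq-\epsilon\}$ for each $\epsilon>0$. Hence normalized sequences of bounded energy are precompact in $L^2(\R)$, and their limits belong to $H^1_0(\R^+)$. By the min-max principle, the first two eigenvalues converge to those of $-\pa_y^2+y/8$ on $\R^+$ with the Dirichlet condition. These are distinct, and \eqref{airy} follows.

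Next, for $z$ in a bounded set,
\begin{equation}\label{pq}
|p-1|+|q-z\beta'(\tau)|\leq CD^{-2}Q.
\end{equation}
For $r\geq D/2$ this follows from \eqref{far}, from $\log D^2\in P\Z$, and from
$$|D^2/r^2-1|+|\log(r^2/D^2)|\lesssim D^{-2}|s|.$$
For $r\leq D/2$, the left-hand side of \eqref{pq} is at most $CD^2+D^{-2}e^{-s}$, while $e^{-s}\geq e^{3D^2/16}$.

Put $\|h\|_*^2=((H-E_D)h|h)+\|h\|_{L^2}^2$. By \eqref{airy}, $\int Q|h|^2\,rdr\lesssim D^{2/3}\|h\|_*^2$. So replacing $(p,q)$ by $(1,z\beta')$ changes the right-hand side of \eqref{eqh} by a form of size $O(D^{-4/3})$ for the norm $\|\cdot\|_*$. By the energy estimate for $e^{\tau E_D}h$, it changes $e^{PE_D}M$ by $O(D^{-4/3})$ in operator norm. After this replacement the matrix commutes with $H$. Using the gap in \eqref{airy}, we conclude that
$$\|e^{PE_D}M(z,R^2)-\Pi_D\otimes m(z)\|\longrightarrow0$$
locally uniformly in $z$. Here $\Pi_D$ is the projection on the ground state of $H$, and $m(z)\in SL_2(\C)$ is the monodromy matrix of Mathieu's equation $\xi''=z\cos(16\pi\tau)\xi$.

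The projections $\Pi_D$ are unitarily equivalent, and the spectral radius is continuous at compact operators. Hence, for each $\varrho>0$,
$$\mu_D(\varrho):=PE_D+\max_{|z|=\varrho}\sigma(z,R^2)\ \longrightarrow\ \mu(\varrho):=\max_{|z|=\varrho}\log\spr m(z)\geq0.$$

\smallskip
\noindent$\bullet$ \underline{Step 2. Instability for a complex $z$.}
The entire function $\operatorname{tr}m(z)$ is not constant. Otherwise it would equal $\operatorname{tr}m(0)=2$, and $0$ would be a periodic eigenvalue of $-\pa_\tau^2+z\cos(16\pi\tau)$ for every real $z$. But for small real $z\neq0$ the lowest eigenvalue is negative, because constants have zero energy and are not eigenfunctions, while all the other eigenvalues are positive.

By Cauchy's inequalities, $\mu(\varrho)\geq\log\varrho-C$ for $\varrho\geq1$. Fix $\varrho_0>1$ with $\mu(\varrho_0)>\mu(1)+\frac12\log\varrho_0$. For large $D$, the same inequality holds for $\mu_D$, and $\mu_D(1)\geq-1$. By subharmonicity, $\mu_D$ is a convex function of $\log\varrho$. Therefore
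$$\mu_D(\varrho)\geq\tfrac12\log\varrho-1\qquad\text{for all }\varrho\geq\varrho_0.$$
Take $\varrho=R^{1/4}$. For large $D$ we obtain a point $z_1$ with $|z_1|=R^{1/4}$ and
\begin{equation}\label{z1}
\sigma(z_1,R^2)\geq\frac{D^2}{64}-\frac{D^2}{128}-O(D^{2/3})\geq1.
\end{equation}

\smallskip
\noindent$\bullet$ \underline{Step 3. Return to real $z$.}
For $|z|\leq R$ we have $|p|\lesssim D^2$ and $|q|\leq e^{-s}+CD^2R$. Since $H\geq e^{-s}$, the energy estimate for $(h_1,R^{-1/2}h_2)$ gives
$$\sigma(z,R^2)\leq CD^2R^{1/2}\qquad\text{for }|z|\leq R.$$
Suppose that $\sigma(\cdot,R^2)\leq0$ on $[-R,R]$. Consider the upper or lower half disc of radius $R$ containing $z_1$. Its circular arc has harmonic measure $O(|z_1|/R)$ at $z_1$. The maximum principle gives $\sigma(z_1,R^2)\leq CD^2R^{-1/4}$, which contradicts \eqref{z1} for large $D$. We may therefore fix $D$ and a real $z$ with $\sigma(z,R^2)>0$.

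\smallskip
\noindent$\bullet$ \underline{Step 4. Return to imaginary $\zeta$.}
By the energy estimate, $\sigma(z,\cdot)$ is bounded above on $\{\operatorname{Re}\zeta\geq0\}$. If it were nonpositive on the imaginary axis, the Phragm\'en-Lindel\"of principle would give $\sigma(z,R^2)\leq0$. Thus $\sigma(z,i\kappa)>0$ for some real $\kappa$.
\end{proof}

\subsection{Restoring the pressure and the finite energy}
Fix $\gamma$ and $\kappa$ as in Proposition \ref{propinst}. From now on constants may depend on them. For $k\geq1$, the field $\bar u=(U_\gamma,\frac\kappa k\Theta)$ solves $(ANS)$ for $t\geq1$, because $U_\gamma\cdot\na U_\gamma$ is a gradient and $U_\gamma\cdot\na\Theta=0$. Consider the system
\begin{equation}\label{eqPk}
\begin{gathered}
\pa_tf-\D f+U_\gamma\cdot\na f+f\cdot\na U_\gamma+i\kappa\Theta f+\na\pi=0,\\
\pi=2(k^2-\D)^{-1}\Bigl(\sum_{j,l\leq2}\pa_jU_\gamma^l\,\pa_lf^j+i\kappa f\cdot\na\Theta\Bigr).
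\end{gathered}
\end{equation}
Taking its divergence shows that $f^3=\frac ik\dive f$ satisfies
$$(\pa_t-\D+U_\gamma\cdot\na+i\kappa\Theta)f^3+\tfrac\kappa kf\cdot\na\Theta+ik\pi=0.$$
Hence $e^{ikx_3}(f,f^3)$ is a solenoidal solution of the linearization of $(ANS)$ at $\bar u$, with pressure $e^{ikx_3}\pi$.

Put $t_n=e^{nP}$. For a constant $L\geq1$, we truncate the vortex by setting
$$\bar u_n(t)=\bar u(t)-\bar u(t+e^{Ln})=-\int_t^{t+e^{Ln}}\D\bar u(t')\,dt'.$$
This is again a circular solution of the heat equation, and hence of $(ANS)$. The preceding computation applies to it as well. By \eqref{decay}, $\La_\h^{-1}\bar u_n(t)\in H^\infty(\R^2)$ and
$$|\bar u_n(1,x)|\leq C\min\bigl((1+|x|)^{-1},\,e^{Ln}|x|^{-3}\bigr).$$
Therefore
\begin{equation}\label{energy}
\|\bar u_n(1)\|^2_{L^2(\R^2)}\leq CLn.
\end{equation}

\begin{lem}\label{lemgrowth}
There are constants $k,L,B\geq1$, $\theta>1$ and $c>0$, and a field $f_*$ with $\widehat f_*\in C_c^\infty(\R^2\setminus\{0\})$, such that the following holds for all large $n$. Let $f_n$ solve \eqref{eqPk} with $\bar u$ replaced by $\bar u_n$, and with $f_n(1)=f_*$. Then
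$$\|{\bf1}_{\{|D_\h|\leq B\}}f_n(t_n)\|_{L^2}\geq c\,\theta^n.$$
\end{lem}

\begin{proof}
The operator $\cM$ is the sum of a contraction, namely the rescaled heat flow, and a compact operator. Indeed, the coefficients of \eqref{eqP} tend to zero at infinity, so the integrand in Duhamel's formula is compact, and its norm is $O((e^P-t)^{-1/2})$.

By Proposition \ref{propinst} we can therefore choose $\theta\in\,]1,\spr\cM[$ which is not the modulus of a spectral value. The corresponding spectral splitting $L^2=E_+\oplus E_-$ has $0<\dim E_+<\infty$. In a suitable equivalent norm $|\cdot|$, the operator $\cM$ expands $E_+$ by a factor greater than $\theta$, and it has norm less than $\theta$ on $E_-$. Consequently every operator close enough to $\cM$ preserves the cone $\{|f_-|\leq|f_+|\}$, and multiplies $|f_+|$ by at least $\theta$ on this cone.

The cone has nonempty interior, so it contains a nonzero $f_*$ of the required type. The projection on $E_+$ has finite rank, so its composition with ${\bf1}_{\{|D_\h|>B\}}$ tends to zero in norm as $B\to\infty$. Thus, for a fixed large $B$,
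$$\|{\bf1}_{\{|D_\h|\leq B\}}f\|_{L^2}\geq c|f_+|\qquad\text{for all $f$ in the cone}.$$

After parabolic rescaling, \eqref{eqPk} on $[t_j,t_{j+1}]$ becomes the same system on $[1,e^P]$, with $k\sqrt{t_j}$ in place of $k$. There $\|\na\pi\|_{L^2}\leq Ck^{-1}\|f\|_{H^1}$. By the energy estimate, all the rescaled propagators are within $O(k^{-1})$ of $\cM$. Fix $k$ large. Then the solution $f$ of \eqref{eqPk} with $f(1)=f_*$ satisfies
$$\|{\bf1}_{\{|D_\h|\leq B/\sqrt{t_n}\}}f(t_n)\|_{L^2}\geq c\,\theta^n.$$

For both backgrounds $\bar u$ and $\bar u_n$, solutions of \eqref{eqPk} obey
$$\frac d{dt}\|f\|^2_{L^2}+\|\na f\|^2_{L^2}\leq\frac Ct\|f\|^2_{L^2},$$
with $C$ independent of $L$ and $n$. The two backgrounds differ by $O(e^{-Ln/2})$ in $W^{1,\infty}$. Duhamel's formula then gives $\|f_n(t_n)-f(t_n)\|_{L^2}\leq Ce^{-Ln/2}t_n^C$. This is bounded in $n$ if $L$ is large, and the lemma follows.
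\end{proof}

\subsection{Passage to the nonlinear system}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Fix a large $n$ and $\alpha\in\,]0,1]$. We work on the time interval $[1,t_n]$. Let
$$w=\operatorname{Re}\Bigl(e^{ikx_3}\bigl(f_n,\tfrac ik\dive_\h f_n\bigr)\Bigr),$$
and let $\pi_w$ be its linearized pressure. Let $\bar p\in C([1,t_n];H^\infty(\R^2))$ be the pressure of $\bar u_n$. Choose real $\psi_0,\psi_1\in C_c^\infty(\R)$ with $\psi_1\not\equiv0$ and $\psi_0=1$ near the support of $\psi_1$. Put
$$g_\e=\psi_0(\e x_3)\,\bar u_n+\alpha\,\e^{\frac12}\psi_1(\e x_3)\,w.$$
In what follows, $O(\e^{1/2})$ refers to every norm $L^\infty(1,t_n;H^m(\R^3))$, with constants depending on $n$ and $m$.

We have
$$\dive g_\e=\e\psi_0'(\e x_3)\bar u_n^3+\alpha\e^{\frac32}\psi_1'(\e x_3)w^3.$$
Thus $\La_\h^{-1}\dive g_\e=O(\e^{1/2})$, and so $\PP g_\e=g_\e+O(\e^{1/2})$. Next,
$$\pa_tg_\e-\D_\h g_\e+g_\e\cdot\na g_\e=-\na\bigl(\psi_0^2(\e x_3)\bar p+\alpha\e^{\frac12}\psi_1(\e x_3)\pi_w\bigr)+O(\e^{\frac12}).$$
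Indeed, each remaining term either contains a derivative of a cut-off or is quadratic in the wave packet. It therefore has amplitude $O(\e)$ on a vertical interval of length $O(\e^{-1})$.

Thus $\PP g_\e$ is bounded in $W^{4,\infty}$ and solves $(ANS)$ up to an error $O(\e^{1/2})$. Let $u$ be the smooth solution of $(ANS)$ with $u(1)=\PP g_\e(1)$. By the usual $H^3$ energy estimate, $\rho=\|u-\PP g_\e\|_{H^3}$ satisfies
$$\rho'\leq C_n(\rho+\rho^2+\e^{\frac12}),\qquad\rho(1)=0.$$
So, for small $\e$, the solution $u$ is smooth on $[1,t_n]$, and $u(t_n)-g_\e(t_n)$ tends to $0$ in $H^3\subset\B$ as $\e\to0$.

Up to equivalence, the norm of $\B$ is invariant under dilations in $x_3$. Also $\|a\|_\B\lesssim\|a\|_{L^2}+\|\pa_3a\|_{L^2}$. Using \eqref{energy} and the choice of $f_*$, we obtain
$$\|u(1)\|_\B\leq C_3(\sqrt n+1),\qquad\|\La_\h^{-1}\pa_3u(1)\|_\B\leq C_3\alpha+C_n\e,$$
where $C_3\geq1$ is independent of $n$, $\alpha$ and $\e$.

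At time $t_n$, the first term of $g_\e$ contributes at most $C_n\e$ to $\|\La^{-1}\pa_3g_\e\|_\B$. The Fourier transform of the second term concentrates at $\xi_3=\pm k$ as $\e\to0$. By Lemma \ref{lemgrowth}, its $L^2$ norm on the set $\{|\xi_\h|\leq B,\ k/2\leq|\xi_3|\leq2k\}$ is at least $c\alpha\theta^n$ for small $\e$. On this set $|\xi_3|/|\xi|$ is bounded below. Hence, for small $\e$,
$$\|\La^{-1}\pa_3u(t_n)\|_\B\geq c\,\alpha\,\theta^n,$$
with $c>0$ independent of $n$ and $\alpha$.

Now take $\alpha=\delta/(2C_3)$ and $n=\lfloor A^2/(4C_3^2)\rfloor$, and then take $\e$ small enough. After a translation in time, this proves the theorem.
\end{proof}

\appendix

\section{The proof of Lemmas \ref{lemcom} and \ref{lemheat}}\label{app}

\begin{proof}[Proof of Lemma \ref{lemcom}]
We use the elementary one-dimensional bounds
\begin{equation}\label{elem}
\begin{aligned}
\|[a,\psi(2^{-\ell}D_3)]b\|_{L^2_\vv}&\leq C_\psi2^{-\ell}\|\pa_3a\|_{L^\infty_\vv}\|b\|_{L^2_\vv}\qquad(\psi\in C_c^\infty),\\
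\|a-S_\ell a\|_{L^\infty_\vv}&\lesssim2^{-\ell}\|\pa_3a\|_{L^\infty_\vv}.
\end{aligned}
\end{equation}
Both follow by writing the operators as convolutions.

We decompose
$$[a,\wt\D_\ell]w_\ell=g_\ell+\sum_{j\geq\ell}\D_ja\,\wt\D_\ell w_\ell,\qquad g_\ell=S_\ell a\,\wt\D_\ell w_\ell-\wt\D_\ell(aw_\ell).$$
The spectrum of $g_\ell$ lies in $\{|\xi_3|\lesssim2^\ell\}$. Since $g_\ell=[a,\wt\D_\ell]w_\ell-(a-S_\ell a)\wt\D_\ell w_\ell$, H\"older's inequality and \eqref{elem} give
$$\|g_\ell\|_{L^2(L^2_\vv)}\lesssim\|a\|_{Y^4}\|w_\ell\|_{L^4(L^2_\vv)},\qquad\|g_\ell\|_{L^{4/3}(L^2_\vv)}\lesssim2^{-\ell}\|\pa_3a\|_{Y^2}\|w_\ell\|_{L^4(L^2_\vv)}.$$
The $j$-th term of the sum has its spectrum in $\{|\xi_3|\lesssim2^j\}$. We estimate it by H\"older's inequality, using
$$\|\wt\D_\ell w_\ell\|_{L^4(L^\infty_\vv)}\lesssim2^{\frac\ell2}\|w_\ell\|_{L^4(L^2_\vv)},\qquad\|\D_ja\|_{L^2(L^2_\vv)}\lesssim2^{-j}\|\D_j\pa_3a\|_{L^2(L^2_\vv)}.$$
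Applying \eqref{ball} to each term and summing in $j$ and $\ell$ proves \eqref{com1}.

The first inequality of \eqref{com2} follows from \eqref{emb} and \eqref{prod}. For the second, let $b'=\sum_{|j-\ell|\leq5}\D_jb$ and $b''=b-b'$. The supports of the Fourier transforms show that $\D_\ell b''=0$ and $\D_\ell(S_{\ell-5}a\,b'')=0$. Hence
$$\pa_3[a,\D_\ell]b=\pa_3a\,\D_\ell b+[a,\pa_3\D_\ell]b'-\sum_{j\geq\ell-5}\pa_3\D_\ell(\D_ja\,b'').$$
By \eqref{elem}, the norm of this function in $L^{4/3}(L^2_\vv)$ is at most a constant times
$$\|\pa_3a\|_{Y^2}\sum_{|j-\ell|\leq5}\|\D_jb\|_{L^4(L^2_\vv)}+\|b\|_{Y^4}\sum_{j\geq\ell-5}2^{\ell-j}\|\D_j\pa_3a\|_{L^2(L^2_\vv)}.$$
Multiplying by $2^{\ell/2}$ and summing in $\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemheat}]
Let $c_{k,\ell}=2^{-k/2}\|\D_k^\h\D_\ell a\|_{L^4_\h(L^2_\vv)}$ for $k\geq\ell-1$, and $c_{k,\ell}=0$ otherwise. Put $F_\ell=\sum_{k\geq\ell-1}e^{t\D_\h}\D_k^\h\D_\ell a$. The decay of the heat flow on dyadic blocks and Bernstein's inequality give
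$$\|F_\ell(t)\|_{L^4_\h(L^2_\vv)}\lesssim\sum_k2^{\frac k2}e^{-c4^kt}c_{k,\ell},\qquad\|F_\ell(t)\|_{L^\infty}\lesssim2^{\frac\ell2}\sum_k2^ke^{-c4^kt}c_{k,\ell}.$$
For $p=2$ and $p=4$, the sum $\sum_k(4^kt)^{1/p}e^{-c4^kt}$ is bounded uniformly in $t$. H\"older's inequality therefore yields
$$\Bigl\|\sum_k4^{\frac kp}e^{-c4^kt}c_{k,\ell}\Bigr\|_{L^p(\R^+)}\lesssim\Bigl(\sum_kc_{k,\ell}^p\Bigr)^{\frac1p}\leq\Bigl(\sum_kc_{k,\ell}^2\Bigr)^{\frac12}.$$
We conclude by summing in $\ell$, using \eqref{ball} for the $Y^4$ norm.
\end{proof}

\end{document}
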